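# A short self-contained proof of the typical-cell formula for β- and β′-Delaunay tessellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gusakova, Kabluchko and Thäle found the distribution of the volume-power weighted typical cell of the β- and β′-Delaunay tessellations. Their proof evaluates a Jacobian determinant of order $d^2$ and imports Miles' moment formulas for beta and beta-prime simplices. We prove the full theorem, constants included, without either ingredient. The Jacobian is replaced by a linear substitution, and the constants come from one Gaussian integral read as a Laplace transform. The same argument gives the exact range of admissible weights, which decides a conjecture in the original paper.

## 1. The theorem

Fix $d\ge2$ and $\gamma>0$, and put $n=d-1$. In the **β-model**, $\kappa=1$ and $\beta>-1$. In the **β′-model**, $\kappa=-1$ and $\beta>(d+1)/2$. To treat both at once, write $b=\kappa\beta$ and

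$$
[t]^z=\begin{cases}|t|^z,&\kappa t>0,\\0,&\kappa t\le0,\end{cases}
\qquad
g(z)=\begin{cases}1/\Gamma(1+z),&\kappa=1,\ z>-1,\\ \Gamma(-z),&\kappa=-1,\ z<0.\end{cases}
$$

Call $z$ *admissible* if it lies in the stated domain of $g$.

Let $\eta$ be the Poisson process on $\mathbb R^n\times\mathbb R$ with intensity measure

$$
\gamma c\,[h]^b\,dv\,dh,\qquad c=\frac{g(b)}{\pi^{d/2}g(b+d/2)}.
$$

Here $c$ is the constant denoted $c_{d,\beta}$ or $c'_{d,\beta}$ in [1].

Any $d$ points $(v_i,h_i)$ with affinely independent $v_i$ lie on the boundary of exactly one region

$$
U(w,t)=\{(v,h):h<t-|v-w|^2\}.
$$

If these points belong to $\eta$ and $U(w,t)$ contains no point of $\eta$, then $\operatorname{conv}(v_1,\dots,v_d)$ is a *cell*, with *centre* $w$. The cells form the β- or β′-Delaunay tessellation of [1]. We use only this definition, and not the fact that the cells tile space.

For a Borel set $A$ of nonempty compact subsets of $\mathbb R^n$, put

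$$
\Lambda_\nu(A)=\mathbb E\sum_{\substack{\text{cells }C\text{ with}\\ \text{centre }w\in[0,1]^n}}\mathbf 1_A(C-w)\operatorname{Vol}(C)^\nu .
$$

Let $\lambda_\nu$ be the total mass of $\Lambda_\nu$. The *$\nu$-weighted typical cell* has distribution $\mathbb P_\nu=\Lambda_\nu/\lambda_\nu$.

For $y=(y_1,\dots,y_d)\in(\mathbb R^n)^d$, let $\Delta(y)$ be the volume of $\operatorname{conv}(y)$, and let

$$
D(y)=\left|\det\begin{pmatrix}1&\cdots&1\\y_1&\cdots&y_d\end{pmatrix}\right|=n!\,\Delta(y).
$$

We abbreviate

$$
p=\nu+1,\qquad a=b+\frac{n+p}2,\qquad \theta=da-\frac p2,\qquad \ell=d+1+2b,
$$

$$
k=\frac{2(\theta+1)}{\ell}=d+\frac{(\nu-1)(d-1)}{\ell}.
$$

**Theorem 1** ([1, Theorem 4.5]). *Let $\nu\ge-1$, and in the β′-model assume also $\nu<2\beta-d$. Then $0<\lambda_\nu<\infty$ and*

$$
\begin{aligned}
\mathbb P_\nu(A)=\alpha\int_{(\mathbb R^n)^d}\int_0^\infty
&\mathbf 1_A(\operatorname{conv}(ry))\;r^{2\kappa d\beta+d^2+\nu(d-1)}e^{-mr^{d+1+2\kappa\beta}}\\
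&\times\Delta(y)^{\nu+1}\prod_{i=1}^d(1-\kappa|y_i|^2)^{\kappa\beta}\,\mathbf 1\{\kappa|y_i|^2<1\}\;dr\,dy,
\end{aligned}
$$

*where*

$$
m=\frac{\gamma\,g(\ell/2)}{\sqrt\pi\,g(b+d/2)},\qquad
\alpha=\frac{(n!)^p\,|\ell|\,m^k}{\pi^{nd/2}\,\Gamma(k)}\,
\frac{g(da)}{g(\theta)}\left(\frac{g(b)}{g(a)}\right)^{d}
\prod_{i=1}^n\frac{\Gamma(\frac i2)}{\Gamma(\frac{i+p}2)}.
$$

For comparison with [1], the model-dependent factors are as follows.

| | β-model | β′-model |
|---|---|---|
| $m$ | $\dfrac{\gamma\,\Gamma(\frac d2+\beta+1)}{\sqrt\pi\,\Gamma(\frac{d+1}2+\beta+1)}$ | $\dfrac{\gamma\,\Gamma(\beta-\frac{d+1}2)}{\sqrt\pi\,\Gamma(\beta-\frac d2)}$ |
| $\dfrac{g(da)}{g(\theta)}$ | $\dfrac{\Gamma(\frac{d(d+\nu+2\beta)-\nu+1}2)}{\Gamma(\frac{d(d+\nu+2\beta)}2+1)}$ | $\dfrac{\Gamma(\frac{d(2\beta-d-\nu)}2)}{\Gamma(\frac{d(2\beta-d-\nu)+\nu+1}2)}$ |
| $\dfrac{g(b)}{g(a)}$ | $\dfrac{\Gamma(\frac{d+\nu}2+\beta+1)}{\Gamma(\beta+1)}$ | $\dfrac{\Gamma(\beta)}{\Gamma(\beta-\frac{d+\nu}2)}$ |

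The statement corrects two misprints in the arXiv text of [1]. The factor $\pi^{d(d-1)/2}$ in both normalizing constants should be $\pi^{-d(d-1)/2}$. The negative factor $d+1-2\beta$ in the β′-constant should be its absolute value. A check of the corrected constants follows the proof.

## 2. Earlier work and what is new

The proof in [1] begins with the Mecke formula and computes a void probability, as ours does. It has two further ingredients.

1. All $d^2$ coordinates are changed at once by a nonlinear map. Its Jacobian is evaluated by a sequence of block-matrix reductions.
2. The normalizing constants are taken from the moment formulas for the volumes of beta and beta-prime simplices. Miles [3] proved these for integer moments. Kabluchko, Temesvari and Thäle [4, Proposition 2.8] proved them for nonnegative real moments, using Mathai's formulas for random parallelotopes and the Blaschke–Petkantschin formula.

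Gusakova and in Wolde-Lübke [2] extended the theorem to general height densities. Their formula involves fractional integrals and derivatives, and applying it requires checking integrability conditions.

The contribution of this note is a proof that removes both ingredients above.

1. We keep the spatial coordinates fixed and change only the $d$ heights. After a shear this substitution is affine, and its determinant is $2^nD$ by inspection.
2. We show that under the measure $D(y)^p\,dy$, the squared norms $|y_i|^2$ acquire a product distribution when one common variable is added to all of them (Lemma 2). The constants of both models then follow from Euler's beta integral, for all real exponents at once.

Beyond calculus and elementary properties of Gaussian vectors, the only input is the Mecke formula. We use no Blaschke–Petkantschin formula, fractional derivative, analytic continuation or quoted moment formula. Section 4, which is not needed for Theorem 1, decides the conjecture in [1, Remark 4.4] that the range $\nu\ge-1$ can be enlarged to $\nu>-2$.

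Several ideas are borrowed. The linearization of paraboloids is the classical lifting of power diagrams [8]; it is used in [1] to construct the tessellation, but not to compute the Jacobian. The Gaussian integral (4) below, which we reprove, is due to Randon-Furling and Zaporozhets [5, Theorem 6.1]; see also Moseeva [6]. The measures $\sigma_q$ below are the kernels of the fractional integrals used in [2]. Formula (6) is Miles' formula, and no novelty is claimed for the formula itself. I know of no earlier derivation of it from (4), although I have not been able to consult the monograph [9].

## 3. Proof of Theorem 1

All integrands are nonnegative, so Tonelli's theorem justifies every interchange of integrals. We use the convention $0\cdot\infty=0$.

On $[0,\infty)$ define $\sigma_q(dx)=x^{q-1}dx/\Gamma(q)$ for $q>0$, and $\sigma_0=\delta_0$. Euler's gamma and beta integrals read

$$
\int e^{-sx}\,\sigma_q(dx)=s^{-q},\qquad
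\int[t-x]^z\,\sigma_q(dx)=\frac{g(z+q)}{g(z)}\,|t|^{z+q}.\tag{1}
$$

Here $s>0$, $\kappa t>0$, and $z$ and $z+q$ are admissible.

All arguments of $g$ in the theorem are admissible, and $k>0$. To see this, write $\theta=na+(b+n/2)$.

- If $\kappa=1$, then $a\ge b+n/2>n/2-1\ge-1/d$. Hence $da\ge\theta>-1$, and $\ell>0$.
- If $\kappa=-1$, then $a<0$ and $b+n/2<-1$. Hence $\theta<-1$, and $\ell<0$.

### Step 1. The measure $\Lambda_\nu$

The slice of $U(w,t)$ at height $t-x$ is an $n$-ball of volume $\pi^{n/2}x^{n/2}/\Gamma(n/2+1)$. So $U(w,t)$ is free of points with probability $e^{-M(t)}$, where

$$
M(t)=\gamma c\,\pi^{n/2}\int[t-x]^b\,\sigma_{n/2+1}(dx).
$$

By (1), $M(t)=m|t|^{\ell/2}$ for $\kappa t>0$.

The Mecke formula [7, Theorem 4.4] states that, for a Poisson process $\eta$ with σ-finite intensity measure $\mu$ and measurable $H\ge0$,

$$
\mathbb E\sum_{x_1,\dots,x_d\in\eta\text{ distinct}}H(x,\eta)=\int\mathbb E\,H(x,\eta+\delta_{x_1}+\dots+\delta_{x_d})\,\mu^{\otimes d}(dx).
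$$

Adding points on the boundary of $U(w,t)$ does not affect whether this open set is empty. Therefore

$$
\Lambda_\nu(A)=\frac{(\gamma c)^d}{d!}\iint\mathbf 1_{[0,1]^n}(w)\,\mathbf 1_A(\operatorname{conv}(v)-w)\,\Delta(v)^\nu e^{-M(t)}\prod_{i=1}^d[h_i]^b\,dh\,dv.
$$

Here $v=(v_1,\dots,v_d)$ ranges over affinely independent tuples, and $(t,w)$ is determined by

$$
h_i=t-|v_i-w|^2=(t-|w|^2)+2\langle v_i,w\rangle-|v_i|^2,\qquad i=1,\dots,d.
$$

Fix $v$. The map $(t,w)\mapsto h$ is the volume-preserving shear $(t,w)\mapsto(t-|w|^2,w)$, followed by the linear map with rows $(1,2v_i^{\mathsf T})$ and a translation. It is thus a bijection of $\mathbb R^d$, and

$$
dh=2^n\,n!\,\Delta(v)\,dt\,dw.
$$

Make this substitution and then translate, $v_i=w+u_i$. The integral over $w\in[0,1]^n$ equals $1$, leaving

$$
\Lambda_\nu(A)=\frac{2^n(\gamma c)^d}{d}\int_{\mathbb R}e^{-M(t)}\int\mathbf 1_A(\operatorname{conv}(u))\,\Delta(u)^p\prod_{i=1}^d[t-|u_i|^2]^b\,du\,dt.\tag{2}
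$$

Only $\kappa t>0$ contributes. Indeed, for $\kappa=1$ and $t\le0$ the product vanishes. For $\kappa=-1$ and $t\ge0$ we have $M(t)=\infty$, because $M$ is nondecreasing and $m|t|^{\ell/2}\to\infty$ as $t\uparrow0$.

Putting $t=\kappa r^2$ and $u_i=ry_i$ in (2) gives

$$
\Lambda_\nu(A)=\frac{(2\gamma c)^d}{d}\int\!\!\int_0^\infty\mathbf 1_A(\operatorname{conv}(ry))\,r^{2\theta+1}e^{-mr^\ell}\,\Delta(y)^p\prod_{i=1}^d[\kappa-|y_i|^2]^b\,dr\,dy,\tag{3}
$$

since the exponent of $r$ is $1+nd+np+2db=2\theta+1$. This exponent also equals $2\kappa d\beta+d^2+\nu(d-1)$, so the integrand is the one in the theorem. It remains to find its total mass.

### Step 2. Decoupling the squared norms

Put $K_p=\pi^{nd/2}\prod_{i=1}^n\Gamma(\frac{i+p}2)/\Gamma(\frac i2)$. For $p>-1$ and $s_1,\dots,s_d>0$ we claim that

$$
\int D(y)^p\,e^{-\sum_i s_i|y_i|^2}\,dy=K_p\,(s_1+\dots+s_d)^{p/2}\prod_{i=1}^d s_i^{-(n+p)/2}.\tag{4}
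$$

Substitute $z_i=\sqrt{s_i}\,y_i$ and extract the factor $s_i^{-1/2}$ from the $i$-th column of the determinant. The left side becomes

$$
\pi^{nd/2}\,\mathbb E|\det G|^p\,\prod_{i=1}^d s_i^{-(n+p)/2},
$$

where $G$ has top row $G_0=(\sqrt{s_1},\dots,\sqrt{s_d})$, and its other rows $G_1,\dots,G_n$ have independent $N(0,\frac12)$ entries. By "base times height",

$$
|\det G|=(s_1+\dots+s_d)^{1/2}\prod_{j=1}^n\operatorname{dist}\bigl(G_j,\operatorname{span}(G_0,\dots,G_{j-1})\bigr).
$$

Given the earlier rows, the $j$-th distance is the length of a vector of $d-j$ independent $N(0,\frac12)$ variables. Its $p$-th moment is $\Gamma(\frac{d-j+p}2)/\Gamma(\frac{d-j}2)$. Multiplying these moments proves (4).

The only factor in (4) that couples the $s_i$ is $(\sum_i s_i)^{p/2}$. One more integration cancels it.

**Lemma 2.** *For $p\ge0$ and measurable $\Phi:[0,\infty)^d\to[0,\infty]$,*

$$
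\iint\Phi(|y_1|^2+\tau,\dots,|y_d|^2+\tau)\,D(y)^p\,dy\,\sigma_{p/2}(d\tau)=K_p\int\Phi\;d\sigma_{(n+p)/2}^{\otimes d}.
$$

*Proof.* Each side integrates $\Phi$ against a measure on $[0,\infty)^d$. By (4) and (1), both sides equal $K_p\prod_i s_i^{-(n+p)/2}$ when $\Phi(x)=e^{-\sum_i s_ix_i}$ with all $s_i>0$. The two measures have the same finite Laplace transform, so they coincide. (Explicitly, weight them by $e^{-\sum_i x_i}$ and map $x_i\mapsto e^{-x_i}$. This gives finite measures on $[0,1]^d$ with equal moments, and polynomials are dense in $C([0,1]^d)$.) ∎

### Step 3. The total mass

Let

$$
J=\int D(y)^p\prod_{i=1}^d[\kappa-|y_i|^2]^b\,dy\in(0,\infty].
$$

For every $\tau\ge0$,

$$
\int D(y)^p\prod_{i=1}^d[\kappa-\tau-|y_i|^2]^b\,dy=J\,[\kappa-\tau]^\theta.\tag{5}
$$

Indeed, both sides vanish if $\kappa=1$ and $\tau\ge1$. Otherwise, rescale $y$ by $|\kappa-\tau|^{1/2}$ and use $\theta=db+n(d+p)/2$.

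Apply Lemma 2 to $\Phi(x)=\prod_i[\kappa-x_i]^b$. By (5), it says

$$
J\int[\kappa-\tau]^\theta\,\sigma_{p/2}(d\tau)=K_p\left(\int[\kappa-x]^b\,\sigma_{(n+p)/2}(dx)\right)^d.
$$

Both integrals are instances of (1), so

$$
J=K_p\,\frac{g(\theta)}{g(da)}\left(\frac{g(a)}{g(b)}\right)^d.\tag{6}
$$

Finally, the substitution $s=mr^\ell$ gives $\int_0^\infty r^{2\theta+1}e^{-mr^\ell}dr=\Gamma(k)/(|\ell|m^k)$. The total mass of (3) is therefore

$$
\lambda_\nu=\frac{(2\gamma c)^d}{d}\cdot\frac{\Gamma(k)}{|\ell|\,m^k}\cdot\frac{J}{(n!)^p}=\frac{(2\gamma c)^d}{d\,\alpha}\in(0,\infty).\tag{7}
$$

Dividing (3) by (7) proves Theorem 1. ∎

**A check on the constants.** For $\nu=1$ we have $k=d$, $a=\ell/2$, $K_2=\pi^{nd/2}n!/2^n$ and $m=\gamma c\,\pi^{n/2}g(a)/g(b)$. Also $g(\theta)/g(da)=|da|=d|\ell|/2$. Then (7) gives $\lambda_1=1$ in both models. This is the required value, since $\lambda_1$ is the volume fraction occupied by the cells.

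## 4. The exact range of the weight

**Theorem 3.** *For real $\nu$, the mass $\lambda_\nu$ is finite if and only if*

$$
\nu>\max\Bigl\{-2,\;-d-2\beta-\frac2d\Bigr\}\quad\text{in the β-model},
$$

$$
-2<\nu<2\beta-d\quad\text{in the β′-model}.
$$

*Throughout these ranges, the formulas of Theorem 1 hold unchanged.*

Thus the extension to $\nu>-2$ conjectured in [1] holds in the β′-model, and in the β-model for $d\ge4$. In the β-model it holds for $d=3$ exactly when $\beta\ge-5/6$, and for $d=2$ exactly when $\beta\ge-1/2$.

*Proof.* Step 1 places no restriction on $\nu$, so (3) always holds. In particular, $J=\infty$ implies $\lambda_\nu=\infty$.

Fix affinely independent $y_1,\dots,y_n$ in the open unit ball. Then $D(y)$ is a positive multiple of the distance from $y_d$ to the hyperplane through these points. If $\nu\le-2$, then $p\le-1$ and the integral over $y_d$ in $J$ diverges near this hyperplane. If $\kappa=-1$ and $\nu\ge2\beta-d$, it diverges at infinity: the integrand has order $|y_d|^{p-2\beta}$ in a cone around the normal direction, and $p-2\beta\ge-n$.

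In view of Theorem 1, only $-2<\nu<-1$ remains, that is, $-1<p<0$. Formula (4) still holds. Now $(\sum_i s_i)^{p/2}=\int e^{-\tau\sum_i s_i}\,\sigma_{-p/2}(d\tau)$, so the proof of Lemma 2 gives the same identity with the extra integration on the other side:

$$
\int\Phi(|y_1|^2,\dots,|y_d|^2)\,D(y)^p\,dy
=K_p\iint\Phi(x_1+\tau,\dots,x_d+\tau)\,\sigma_{(n+p)/2}^{\otimes d}(dx)\,\sigma_{-p/2}(d\tau).
$$

The exponent $a$ is admissible because $b<a<b+n/2$. Taking $\Phi(x)=\prod_i[\kappa-x_i]^b$ and using (1), we obtain

$$
J=K_p\left(\frac{g(a)}{g(b)}\right)^d\int[\kappa-\tau]^{da}\,\sigma_{-p/2}(d\tau).
$$

If $\kappa=-1$, then $da<0$ and $\theta=na+b+n/2<-1$, so the last integral converges by (1).

If $\kappa=1$, it converges exactly when $da>-1$, which is the condition $\nu>-d-2\beta-2/d$. In that case $\theta>da>-1$.

Whenever the integral converges, it equals $g(\theta)/g(da)$ by (1), and $k=2(\theta+1)/\ell>0$. So (6) and (7) hold as before. ∎

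## References

[1] A. Gusakova, Z. Kabluchko, C. Thäle, *The β-Delaunay tessellation: Description of the model and geometry of typical cells*, Adv. Appl. Probab. 54 (2022), no. 4; arXiv:2005.13875.

[2] A. Gusakova, M. in Wolde-Lübke, *Poisson–Laguerre tessellations*, arXiv:2407.01116.

[3] R. E. Miles, *Isotropic random simplices*, Adv. Appl. Probab. 3 (1971), 353–382.

[4] Z. Kabluchko, D. Temesvari, C. Thäle, *Expected intrinsic volumes and facet numbers of random beta-polytopes*, Math. Nachr. 292 (2019), 79–105; arXiv:1707.02253.

[5] J. Randon-Furling, D. Zaporozhets, *Convex hulls of several multidimensional Gaussian random walks*, arXiv:2007.02768.

[6] T. Moseeva, *Distribution of the volume of weighted Gaussian simplex*, arXiv:2007.07208.

[7] G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2018.

[8] F. Aurenhammer, *Power diagrams: properties, algorithms and applications*, SIAM J. Comput. 16 (1987), 78–96.

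[9] Z. Kabluchko, D. A. Steigenberger, C. Thäle, *Random Simplices*, Lecture Notes in Mathematics 2383, Springer.
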